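# The Continuum Limit of Many Interacting Worlds: Convergence without Nodes and Failure near a Node

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the time evolution of the one-dimensional many-interacting-worlds model of Hall, Deckert and Wiseman [*Phys. Rev. X* (2014)], with a general potential, as the number of worlds tends to infinity. We prove that the worlds converge to the Bohmian trajectories of the Schrödinger solution $\psi$ as long as $\psi$ has no zero and $\partial_x^2\log\psi$ is bounded. This proves their conjecture in the nodeless regime, which includes the double slit. Under a tail and a smoothness condition we obtain Kolmogorov and Wasserstein bounds, the latter with the optimal exponent. We also prove that the conjecture fails in general. Near an isolated node, some initial states with the correct limiting density, current and energy evolve to a limit that comes from no finite-energy Schrödinger solution.

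*Keywords:* many interacting worlds, Bohmian trajectories, Stein identity, modulated energy, nodes.

## 1. Introduction

Hall, Deckert and Wiseman [8] suggested that quantum mechanics is the limit, as $N\to\infty$, of a Newtonian system of $N$ interacting "worlds" in which no wave function appears. In their one-dimensional many-interacting-worlds (MIW) model, a state $\mathbf s=(x,v)$ consists of locations $x_1<\dots<x_N$ and velocities $v_1,\dots,v_N$. Set
$$
\Delta_n=x_{n+1}-x_n,\qquad r_n=\frac1{\Delta_n}\quad(1\le n<N),\qquad r_0=r_N=0,\qquad w_n=\frac{r_n-r_{n-1}}2 .
$$
With unit mass and $\hbar=1$, the Hamiltonian is
$$
H_N(\mathbf s)=\sum_{n=1}^N\Big(\frac{v_n^2}2+V(x_n)+\frac{w_n^2}2\Big). \tag{1.1}
$$
The three terms are the kinetic energy, the external potential and the interworld potential. Let $\mathbb P_N(t)=N^{-1}\sum_n\delta_{x_n(t)}$. The conjecture of [8, Section II] is that if the worlds start with the density and velocity field of $\psi(0)$, then $\mathbb P_N(t)$ converges to $|\psi(t,x)|^2dx$, where
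$$
i\psi_t=-\tfrac12\psi_{xx}+V\psi , \tag{1.2}
$$
and the individual worlds approach Bohmian trajectories.

Earlier rigorous work concerns fixed configurations. McKeague and Levin [14] showed that the ground state of the MIW harmonic oscillator is asymptotically normal. Chen and Thành [4] found the exact orders of the error, $1/N$ in Kolmogorov distance and $\sqrt{\log N}/N$ in Wasserstein distance of order one. Configurations approximating excited states were constructed by McKeague, Peköz and Swan [15], for modified interactions, and by Loomis and Sethuraman [11]. The latter single out convergence of the time evolution as the main open question [11, Section 1.1]. The numerical evidence is mixed. The model reproduces double-slit interference qualitatively [8], but it fails to keep the first excited state of the oscillator stationary [6].

In this paper we prove the conjecture for nodeless solutions and disprove it in general. Theorem 2.3 gives convergence of positions and velocities for every sequence of initial states with the correct limiting density, current and energy. No regularity of the individual gaps $\Delta_n$ is assumed.

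Theorem 2.4 concerns nodes. Wallstrom [17] observed that the density and current do not determine the relative phase on the two sides of a node; see also [12]. One might still hope that the worlds always follow *some* solution of (1.2), with the phase selected by their microscopic arrangement. Theorem 2.4 shows that they do not.

The convergence proof rests on an exact equation for the complex velocities $v_n-iw_n$, in which the singular part of the force is skew-adjoint. Complex velocities and relative energies are standard for quantum and capillary fluids [2, 7], and modulated energies have been used for particle schemes for barotropic fluids [5]. The factorization of the force used below appears in the work of Matthes and Osberger [13] on a fourth-order diffusion equation. The proof of failure is topological. The phase of $\psi$ winds around a node in space-time, whereas the corresponding loop of classical states can be contracted. For related geometry of the continuum equations, see [10].

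**Remark 1.1.** The proof of Theorem 2.4 does not exhibit the exceptional states. In particular, it does not decide whether worlds started at the quantiles of a wave function without zeros continue to converge after the first node. That question remains open.

Throughout, $N\ge2$, and $V\ge0$ is smooth with bounded derivatives of all orders $\ge2$. Conservation of $H_N$ bounds $v$ and $r_n=2\sum_{j\le n}w_j$, so the flow $\mathbf s\mapsto\mathbf s(t)$ is global. We let $\mathcal H$ be the set of $\psi$ with $\|\psi\|_2=1$ and $\psi',x\psi\in L^2(\mathbb R)$, with the topology of the norm $\|\psi'\|_2+\|x\psi\|_2$. The Schrödinger group is strongly continuous for this norm and conserves
$$
E(\psi)=\int\big(\tfrac12|\psi'|^2+V|\psi|^2\big)dx
$$
(see, for example, [3]). A *solution* always means a solution of (1.2) with values in $\mathcal H$. We write $d_K$ for the Kolmogorov distance and $d_p$ for the Wasserstein distance of order $p$, and we identify densities with measures. Constants $C$ do not depend on $N$.

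Section 2 contains the basic identities and the main results. Convergence is proved in Section 3 and failure in Section 4. The technical lemmas are proved in the Appendix.

## 2. Main results

We begin with three identities. Put $z_n=v_n-iw_n$, and let $L=L(x)$ be the real symmetric matrix
$$
(Ly)_n=r_n^2(y_{n+1}-y_n)-r_{n-1}^2(y_n-y_{n-1}).
$$
For a function $f$, write $f(x)$ for the vector $(f(x_n))_n$, and set
$$
I_n^+(f)=\int_0^1(1-\alpha)f''(x_n+\alpha\Delta_n)\,d\alpha,\qquad I_n^-(f)=\int_0^1(1-\alpha)f''(x_n-\alpha\Delta_{n-1})\,d\alpha,
$$
with $I_N^+=I_1^-=0$.

**Lemma 2.1.** *Along the flow of (1.1),*
$$
\dot z=\tfrac i2Lz-V'(x). \tag{2.1}
$$
*For every state and every $f\in C^2(\mathbb R)$,*
$$
(Lf(x))_n=2w_nf'(x_n)+I_n^+(f)+I_n^-(f), \tag{2.2}
$$
$$
2\sum_{n=1}^Nw_nf(x_n)=-\sum_{n=1}^{N-1}\frac{f(x_{n+1})-f(x_n)}{\Delta_n}. \tag{2.3}
$$

*Proof.* The Jacobian matrix of $w$ with respect to $x$ is $-L/2$. Hence $\dot w=-Lv/2$ and $\dot v=Lw/2-V'(x)$, which is (2.1). Taylor's formula gives $r_n^2(f(x_{n+1})-f(x_n))=r_nf'(x_n)+I_n^+(f)$. Adding the corresponding formula for the left gap gives (2.2). Finally, (2.3) is summation by parts. ∎

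For the ground state with $V=x^2/2$ we have $w=-x$, and (2.3) is the zero-bias identity used in [4, 14].

For $\psi\in\mathcal H$, let $\rho=|\psi|^2$ and $j=\operatorname{Im}(\bar\psi\psi')$. On $\{\psi\neq0\}$ define
$$
Z=-i\psi'/\psi=B-iW,\qquad B=j/\rho,\qquad W=\rho'/(2\rho).
$$
Thus $B$ is Bohm's velocity field. Let $F$ be the distribution function of $\rho$, let $X$ be its quantile function, and put
$$
Y=Z\circ X,\qquad\Gamma(\psi)=(X,Y).
$$
From now on $\|\cdot\|$ is the norm of $L^2(0,1)$, and $\|(X,Y)\|=\|X\|+\|Y\|$. We have $\|X\|=\|x\psi\|_2$ and $\|Y\|=\|\psi'\|_2$. Two wave functions have the same $\Gamma$ exactly when they have the same $\rho$ and $j$.

We call $\psi$ *nodeless* if $\{\psi\ne0\}$ is an interval. In that case $\Gamma(\psi)$ determines $\psi$ up to a constant factor.

We identify a vector $y\in\mathbb C^N$ with the step function equal to $y_n$ on the cell $((n-1)/N,n/N]$, and define
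$$
D(\mathbf s,\psi)=\|x-X\|+\|z-Y\|.
$$
Note that $\|x-X\|=d_2(\mathbb P_N,\rho)$. A sequence of states, with $N\to\infty$ possibly along a subsequence of the integers, is *prepared for* $\psi$ if

- **(P1)** $d_2(\mathbb P_N,\rho)\to0$;
- **(P2)** $N^{-1}\sum_nv_nf(x_n)\to\int fj$ for all $f\in C_c^\infty(\mathbb R)$;
- **(P3)** $H_N/N\to E(\psi)$.

The next lemma is proved in the Appendix.

**Lemma 2.2.** *Let $\psi\in\mathcal H$.*

*(a) If $\mathbb P_N\to\rho$ weakly and (P2), (P3) hold, then $\|z-Y\|\to0$.*

*(b) A sequence with $N\to\infty$ is prepared for $\psi$ if and only if $D(\mathbf s,\psi)\to0$.*

*(c) The map $\Gamma$ is continuous on $\mathcal H$.*

*(d) There is a sequence prepared for $\psi$.*

If $\psi$ is smooth and has no zeros, its *quantile state* is given by $x_n=X((n-\frac12)/N)$ and $v_n=B(x_n)$.

For a smooth solution without zeros, differentiating $F(t,X(t,u))=u$ and using $F_t=-j$ gives
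$$
\partial_tX(t,u)=B(t,X(t,u)). \tag{2.4}
$$
So the curves $X(\cdot,u)$ are the Bohmian trajectories. The quantity $D(t):=D(\mathbf s(t),\psi(t))$ controls the mean-square distance of the worlds from them, in both position and velocity.

The following two theorems are our main results.

**Theorem 2.3.** *Let $\psi$ be a solution which is smooth and has no zeros on $[0,T]\times\mathbb R$, and suppose that $|Z_x|\le\Lambda$ there.*

*(a) For every sequence prepared for $\psi(0)$, we have $\sup_{0\le t\le T}D(t)\to0$.*

*(b) Suppose also that $Z_{xx}$ and $Z_{xxx}$ are bounded and that, for some $c,A>0$,*
$$
-\operatorname{sgn}(x)\,W(t,x)\ge c\qquad(|x|\ge A,\ 0\le t\le T). \tag{2.5}
$$
*Then, for every $N$, every initial state and $0\le t\le T$,*
$$
D(t)+d_K(\mathbb P_N(t),\rho(t))\le C\big(D(0)+N^{-1/2}\big), \tag{2.6}
$$
*where $C$ depends only on $\psi$ and $T$. If the initial state is the quantile state of $\psi(0)$, then $D(0)\le C\sqrt{\log N/N}$, and*
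$$
\frac1{C\sqrt{N\log N}}\le d_2(\mathbb P_N(t),\rho(t))\le C\sqrt{\frac{\log N}N}. \tag{2.7}
$$

**Theorem 2.4.** *Let $\psi$ be a solution which, in some strip $[-t_0,t_0]\times\mathbb R$, vanishes only at $(0,x_*)$, and which has nonzero winding number around that point. Let $T>0$ and $0<\varepsilon\le1$. Then there are $\varphi\in\mathcal H$ and a sequence prepared for $\varphi$ with the following properties.*

*(i) $\|\Gamma(\varphi)-\Gamma(\psi(0))\|\le\varepsilon$, and $\varphi$ is either nodeless or equal to $\psi(0)$.*

*(ii) $\mathbb P_N(t)$ converges in $d_1$, uniformly on $[0,T]$, to a curve of probability measures $\mu(t)$.*

*(iii) There is no solution $\chi$ such that $\mu(t)=|\chi(t)|^2$ for all $t\in[0,T]$.*

Theorem 2.3 covers the two-Gaussian model of the double slit, including the pattern on a distant screen with its dark fringes.

**Corollary 2.5.** *Let $V=0$, and let $\psi(0,x)$ be proportional to $e^{-(x-\ell)^2/2}+e^{-(x+\ell)^2/2}$. Then all conclusions of Theorem 2.3 hold for every $T$. For every prepared sequence, the limits $v_n^\infty=\lim_{t\to\infty}x_n(t)/t$ exist, and their empirical distribution converges in $d_2$ to the law with density proportional to $e^{-p^2}\cos^2(\ell p)$.*

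**Remark 2.6.** Here are further examples.

For $V=x^2/2$, a finite superposition of eigenstates is a polynomial of fixed degree times $e^{-x^2/2}$. It satisfies all hypotheses of Theorem 2.3 on any compact time interval on which it has no real zero. The solution proportional to $(x-e^{it})e^{-3it/2-x^2/2}$ satisfies them on compact subintervals of $(-\pi,0)$. At $t=0$ it satisfies the hypothesis of Theorem 2.4.

For $V=\tanh^2x$, let $\phi$ be a free Gaussian packet with $\phi_x/\phi=ik-(x-\ell-kt)/(1+it)$, where $k\ne0$. Then $e^{-it}(\phi_x-\phi\tanh x)$, normalized, is a scattering solution. A zero would require $t\tanh x=k$, and Theorem 2.3 applies with $T=|k|$.

**Remark 2.7.** Condition (P3) is necessary for convergence, already for $V=0$. In that case $\|x(t)\|^2$ and $\|X(t)\|^2$ are quadratic polynomials in $t$ with leading coefficients $2H_N/N$ and $2E(\psi)$; see (3.8). So convergence in $d_2$ at three times forces (P3).

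## 3. Convergence without nodes

*Proof of Theorem 2.3(a).* It follows from (1.2) that
$$
Z_t+ZZ_x-\tfrac i2Z_{xx}+V'=0. \tag{3.1}
$$
Since $\|Z(x)-Y\|\le\Lambda\|x-X\|$, equation (2.4) and Gronwall's inequality give
$$
\sup_{t\le T}D(t)\le C\Big(D(0)+\sup_{t\le T}\|z-Z(x)\|\Big),\qquad\|z-Z(x)\|\le(1+\Lambda)D. \tag{3.2}
$$
It therefore suffices to estimate $z-Z(x)$.

More generally, let $G(t,x)$ be a smooth complex function with $|G_x|\le\Lambda$ and $|G_{xx}|,|G_{xxx}|\le K$. Put
$$
e=z-G(x),\qquad\mathcal E=G_t+GG_x-\tfrac i2G_{xx}+V',\qquad\epsilon_n^\pm=I_n^\pm(G)-\tfrac12G_{xx}(x_n).
$$
By (2.1) and (2.2), with $G$, its derivatives and $V'$ evaluated at $x_n$,
$$
\begin{aligned}
\dot e_n&=\tfrac i2(Le)_n+\tfrac i2\big(2w_nG_x+G_{xx}+\epsilon_n^++\epsilon_n^-\big)-V'-G_t-v_nG_x\\
&=\tfrac i2(Le)_n-G_xe_n-\mathcal E(x_n)+\tfrac i2(\epsilon_n^++\epsilon_n^-),
\end{aligned} \tag{3.3}
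$$
where the second equality uses $v_n-iw_n=G+e_n$.

For $n<N$, both $|\epsilon_n^+|$ and $|\epsilon_{n+1}^-|$ are at most $K\min(1,\Delta_n)$. Also $|\epsilon_N^+|,|\epsilon_1^-|\le K$. Hence $\|\epsilon^\pm\|\le K\sigma$, where
$$
\sigma^2=\frac1N\Big(1+\sum_{n<N}\min(1,\Delta_n^2)\Big).
$$
Since $L$ is real and symmetric, $\operatorname{Re}\langle iLe,e\rangle=0$, however small the gaps are. Thus (3.3) yields
$$
\|e(t)\|\le\|e(0)\|+\int_0^t\Big(\Lambda\|e\|+\sup_x|\mathcal E|+K\sigma\Big)dt'. \tag{3.4}
$$

For a prepared sequence, $\|x(t)\|\le\|x(0)\|+t\sqrt{2H_N/N}$ is bounded on $[0,T]$. Therefore, uniformly in $t$,
$$
\sigma^2\le\frac{1+x_N-x_1}N\le\frac{1+2\sqrt N\|x\|}N\to0.
$$
Let $\theta_\eta$ be a smooth probability density supported in $[-\eta,\eta]$, and take $G=Z*\theta_\eta$, with convolution in $x$. Then $|G-Z|\le\Lambda\eta$, $|G_x|\le\Lambda$, and $K=K(\eta)<\infty$. By (3.1),
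$$
\mathcal E(x)=\int\theta_\eta(x-y)\big[(G(x)-Z(y))Z_x(y)+V'(x)-V'(y)\big]dy,
$$
so $|\mathcal E|\le(2\Lambda^2+\sup|V''|)\eta$. Now (3.4) and Lemma 2.2(b) give
$$
\limsup_{N\to\infty}\ \sup_{t\le T}\|z-Z(x)\|\le C\eta,
$$
with $C$ independent of $\eta$. Letting $\eta\to0$ and applying (3.2) completes the proof. ∎

*Proof of Theorem 2.3(b).* We now take $G=Z$, so that $\mathcal E=0$. We claim that every state satisfies
$$
\sigma\le C(N^{-1/2}+\|e\|). \tag{3.5}
$$
Let $h_n=n^{-1}\sum_{j\le n}|e_j|$. If $n<N$ and $x_n\le-A$, then (2.5) gives $r_n=2\sum_{j\le n}w_j\ge2n(c-h_n)$. Considering the cases $h_n\le c/2$ and $h_n>c/2$, we obtain
$$
\min(1,\Delta_n^2)\le\frac1{c^2n^2}+\frac{4h_n^2}{c^2}.
$$
Hardy's inequality gives $\sum h_n^2\le4N\|e\|^2$, so these gaps contribute at most $C(1+N\|e\|^2)$ to $N\sigma^2$. Gaps with $x_{n+1}\ge A$ are treated in the same way, using $r_n=-2\sum_{j>n}w_j$. The other gaps lie in $[-A,A]$ and contribute at most $2A$. This proves (3.5). The bound on $D(t)$ in (2.6) follows from (3.2), (3.4), (3.5) and Gronwall's inequality.

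For the remaining assertions, put $R=\rho\circ X$ and $\bar u=\min(u,1-u)$. Then
$$
X'=1/R,\qquad R'=2W\circ X,\qquad R(0+)=R(1-)=0. \tag{3.6}
$$
We use the following lemma, proved in the Appendix.

**Lemma 3.1.** *Let $\psi\in\mathcal H$ be smooth and without zeros. Suppose that $|Z'|\le\Lambda$ and that (2.5) holds. Then*
$$
C^{-1}(1+|W\circ X|)\,\bar u\le R\le C\bar u\sqrt{\log(1/\bar u)},\qquad|W\circ X|\le C\sqrt{\log(1/\bar u)}, \tag{3.7}
$$
*and the quantile state satisfies $D\le C\sqrt{\log N/N}$. The constant depends only on $\Lambda,c,A$ and on bounds for $|\log\rho|$ and $|W|$ on $[-A,A]$.*

The constant is therefore uniform for $t\in[0,T]$, and the upper bound in (2.7) follows.

By (3.6) and (3.7), $X$ increases by at least $1/(C\sqrt{\log N})$ on $[1/(3N),2/(3N)]$. So $|X-x_1|$ is at least half this amount on one of the two outer thirds of the first cell. This proves the lower bound in (2.7).

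It remains to bound $d_K$. Let $q_n=F(x_{n+1})-F(x_n)$ and $S=\sum_{n<N}(1/N-q_n)_+$. Summing the $q_j$ on either side of $x_n$ gives
$$
\frac{n-1}N-S\le F(x_n)\le \frac nN+S,
$$
so $d_K\le S+1/N$. By the mean value theorem, for some $\xi_n\in(x_n,x_{n+1})$,
$$
Nq_n=a_nb_n,\qquad a_n=\frac{\rho(\xi_n)}{R(n/N)},\qquad b_n=\frac{NR(n/N)}{r_n}.
$$
Moreover $(1-a_nb_n)_+\le(1-a_n)_++|b_n^{-1}-1|$.

Write $m=\min(n,N-n)$. Up to sign, $r_n/N-R(n/N)$ is the integral of $2(w-W\circ X)$ over either $(0,n/N)$ or $(n/N,1)$. Hence the Cauchy–Schwarz inequality and (3.7) give $|b_n^{-1}-1|\le CD\sqrt{N/m}$. The average of this bound over $n$ is at most $CD$.

Next put $\delta_n=|\xi_n-X(n/N)|$. Taylor's formula for $\log\rho$ gives
$$
(1-a_n)_+\le\min\big(1,\,2|W(X(n/N))|\delta_n+\Lambda\delta_n^2\big)\le C\delta_n\sqrt{\log(N/m)}.
$$
Since $X'\le C/\bar u$, the integral of $|X-X(n/N)|^2$ over cells $n$ and $n+1$ is at most $C/(Nm^2)$. Thus $N^{-1}\sum\delta_n^2\le C(D^2+1/N)$. Another application of the Cauchy–Schwarz inequality gives $S\le C(D+N^{-1/2})$, which completes the proof of (2.6). ∎

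*Proof of Corollary 2.5.* With $\kappa=1+it$, the function $\psi(t,\cdot)$ is proportional to $e^{-x^2/(2\kappa)}\cosh(\ell x/\kappa)$. So
$$
Z=\frac{ix}\kappa-\frac{i\ell}\kappa\tanh\frac{\ell x}\kappa .
$$
The identity $|\cosh y|^2=\sinh^2(\operatorname{Re}y)+\cos^2(\operatorname{Im}y)$ shows that $|\cosh(\ell x/\kappa)|$ is bounded below on $[0,T]\times\mathbb R$. Hence the second term of $Z$ and its $x$-derivatives are bounded, and $W=-x/(1+t^2)+O(1)$. Theorem 2.3 applies.

By (2.2), $Lx=2w$. Therefore
$$
\frac d{dt}\sum_nx_nv_n=\sum_nv_n^2+\frac12\sum_n(Lx)_nw_n=2H_N. \tag{3.8}
$$
It follows that $\|x-tv\|^2+t^2\|w\|^2$ is constant, so $\|\frac d{dt}(x/t)\|\le\|x(0)\|/t^2$. Thus $v^\infty$ exists and
$$
\|v^\infty-X(t)/t\|\le\frac{\|x(0)\|+D(t)}t .
$$
By the formula for $\psi$ and dominated convergence, the law of $X(t)/t$ converges in $d_2$ to the stated law as $t\to\infty$. Let $N\to\infty$ and then $t\to\infty$. ∎

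## 4. Failure near a node

Fix $T>0$. Let $\mathcal C$ be the space of $d_1$-continuous curves of probability measures, indexed by $[0,T]$, with the uniform metric. For a state $\mathbf s$ and for $\chi\in\mathcal H$, put
$$
\mathbf P(\mathbf s)=(\mathbb P_N(t))_{t\le T},\qquad\mathbf P(\chi)=(|\chi(t)|^2)_{t\le T},
$$
where $\chi(t)$ is the solution starting at $\chi$.

Along a prepared sequence, the curves $\mathbf P(\mathbf s)$ are uniformly Lipschitz and have uniformly bounded second moments. By the Arzelà–Ascoli theorem, they are relatively compact in $\mathcal C$.

We need three lemmas, whose proofs are in the Appendix. The first says that if the densities converge to those of a solution, then the states remain prepared.

**Lemma 4.1.** *Suppose that $\mathbf s_k$ is prepared for $\varphi$ and that $\mathbf P(\mathbf s_k)\to\mathbf P(\chi)$, where $\chi\in\mathcal H$. Then $\Gamma(\chi)=\Gamma(\varphi)$. Moreover, if $t_k\to t$ in $[0,T]$, then $\mathbf s_k(t_k)$ is prepared for $\chi(t)$.*

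The second is a phase retrieval statement. See [9, 16] for results of this kind; we include a direct proof for completeness.

**Lemma 4.2.** *If $\chi,\tilde\chi\in\mathcal H$ and $\mathbf P(\chi)=\mathbf P(\tilde\chi)$, then $\tilde\chi$ is a constant multiple of $\chi$.*

For the third, note that $(r_1,\dots,r_{N-1},\,v,\,N^{-1}\sum x_n)$ are global coordinates in which the set of states is the convex set $(0,\infty)^{N-1}\times\mathbb R^{N+1}$. Let $[\mathbf s^0,\mathbf s^1]_\lambda$ be the convex combination, with weights $1-\lambda$ and $\lambda$, in these coordinates.

**Lemma 4.3.** *Let $\varphi_0,\varphi_1\in\mathcal H$. Suppose that either (I) $\varphi_0=\varphi_1$ has exactly one zero, or (II) neither function has a zero. Then there are $\varphi_\lambda\in\mathcal H$, $0<\lambda<1$, with the following property. If $\mathbf s_k^0,\mathbf s_k^1$ have equally many worlds and are prepared for $\varphi_0,\varphi_1$, and if $\lambda_k\to\lambda$ in $[0,1]$, then $[\mathbf s_k^0,\mathbf s_k^1]_{\lambda_k}$ is prepared for $\varphi_\lambda$.*

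*In case (I), $\varphi_\lambda=\varphi_0$. In case (II), each $\varphi_\lambda$ is nodeless. If in addition $a<b$ and $\varphi_\lambda(a)\varphi_\lambda(b)\ne0$ for all $\lambda$, then*
$$
\beta(\lambda)=\int_a^b\operatorname{Im}(\varphi_\lambda'/\varphi_\lambda)\,dx
$$
*is continuous on $[0,1]$.*

*Proof of Theorem 2.4.* Write $\psi_*=\psi(0)$, and suppose that the theorem is false. Then, whenever $\varphi$ satisfies (i) and $\mathbf s_k$ is prepared for $\varphi$, every limit point of $\mathbf P(\mathbf s_k)$ has the form $\mathbf P(\chi)$ with $\chi\in\mathcal H$. By Lemma 4.1, $\Gamma(\chi)=\Gamma(\varphi)$. In particular,
$$
\mathbf P(\mathbf s_k)\to\mathbf P(\varphi)\quad\text{if $\varphi$ is nodeless and satisfies (i).} \tag{4.1}
$$
We shall construct a continuous complex function of the state which does not vanish on a disc of states, but has nonzero winding number along the boundary of that disc.

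*Step 1: a phase difference for classical states.* Fix $a<x_*<b$, and let
$$
\mathcal K=\{\chi\in\mathcal H:\|\Gamma(\chi)\|\le\|\Gamma(\psi_*)\|+1\}.
$$
This set is compact in $L^2(\mathbb R)$, and $L^2$ convergence within it implies uniform convergence. The map $\mathbf P:\mathcal K\to\mathcal C$ is continuous for the $L^2$ topology, because the evolution is unitary and second moments stay uniformly bounded on $[0,T]$.

By Lemma 4.2 and compactness, the formula
$$
\Theta(\mathbf P(\chi))=\chi(b)\overline{\chi(a)}
$$
defines a continuous function on the compact set $\mathbf P(\mathcal K)$. Extend it to a continuous function $\Theta:\mathcal C\to\mathbb C$ by Tietze's theorem, and set $\Phi(\mathbf s)=\Theta(\mathbf P(\mathbf s))$. For each $N$, $\Phi$ is a continuous function of the state.

Along any sequence prepared for $\psi_*$, every limit point $\mathbf P(\chi)$ has $\chi\in\mathcal K$ and $|\chi|=|\psi_*|$. Hence $|\Phi|\to2\gamma$, where $2\gamma=|\psi_*(a)\psi_*(b)|>0$. By Lemma 2.2(b), there is therefore $\delta\in(0,\varepsilon]$ such that, for all large $N$,
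$$
D(\mathbf s,\psi_*)\le\delta\quad\Longrightarrow\quad|\Phi(\mathbf s)|\ge\gamma. \tag{4.2}
$$
Similarly, case (I) of Lemma 4.3 gives $\delta'\in(0,\delta]$ such that, for all large $N$ and all $\lambda\in[0,1]$,
$$
D(\mathbf s^0,\psi_*),\,D(\mathbf s^1,\psi_*)\le\delta'\quad\Longrightarrow\quad D([\mathbf s^0,\mathbf s^1]_\lambda,\psi_*)\le\delta. \tag{4.3}
$$

*Step 2: a path through the node.* By Lemma 2.2(c), we can choose $0<\tau\le\min(t_0,T/2)$ so that $\|\Gamma(\psi(t))-\Gamma(\psi_*)\|\le\delta'/2$ for $|t|\le\tau$. The functions $\varphi_0=\psi(-\tau)$ and $\varphi_1=\psi(\tau)$ have no zeros.

Let $\mathbf s_N$ be prepared for $\varphi_0$. By (4.1) and Lemma 4.1,
$$
\sup_{0\le t\le2\tau}D(\mathbf s_N(t),\psi(t-\tau))\to0. \tag{4.4}
$$
In particular, $\mathbf s_N(2\tau)$ is prepared for $\varphi_1$. A second application of (4.1) shows that the empirical distribution of $\mathbf s_N(t)$ converges to $|\psi(t-\tau)|^2$ uniformly on $[0,T+2\tau]$. Consequently,
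$$
\Phi(\mathbf s_N(t))\to\psi(t-\tau,b)\overline{\psi(t-\tau,a)}\quad\text{uniformly for }0\le t\le2\tau. \tag{4.5}
$$

*Step 3: a return path that avoids the node.* Let $\mathbf s_N^\lambda=[\mathbf s_N,\mathbf s_N(2\tau)]_\lambda$, and let $\varphi_\lambda$ be the nodeless functions given by case (II) of Lemma 4.3. By (4.3) and (4.4), they satisfy (i). Applying (4.1) along arbitrary convergent sequences of values of $\lambda$, we obtain
$$
\Phi(\mathbf s_N^\lambda)\to\varphi_\lambda(b)\overline{\varphi_\lambda(a)}\quad\text{uniformly for }0\le\lambda\le1. \tag{4.6}
$$
By (4.2), the limit has modulus at least $\gamma$. Lemma 4.3 then shows that $\beta(\lambda)$ is a continuous choice of its argument.

*Step 4: the winding number.* Let $\mathcal L_N$ be the loop which follows $\mathbf s_N(t)$ from $t=0$ to $t=2\tau$, and then $\mathbf s_N^\lambda$ from $\lambda=1$ to $\lambda=0$. By (4.5) and (4.6), the loops $\Phi\circ\mathcal L_N$ converge uniformly to a loop in $\mathbb C\setminus\{0\}$ whose total change of argument is
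$$
\big[\arg\psi(t,b)\big]_{t=-\tau}^{\tau}-\big[\arg\psi(t,a)\big]_{t=-\tau}^{\tau}+\beta(0)-\beta(1).
$$
This is the change of $\arg\psi$ around the boundary of $[-\tau,\tau]\times[a,b]$, which is nonzero by hypothesis. So $\Phi\circ\mathcal L_N$ has nonzero winding number for large $N$.

On the other hand, the loops $[\mathbf s_N,\mathcal L_N]_\alpha$, $0\le\alpha\le1$, contract $\mathcal L_N$ to a point. Every state in this homotopy lies on a segment from $\mathbf s_N$ to some $\mathbf s_N(t)$ with $0\le t\le2\tau$. By (4.2)–(4.4), $\Phi$ does not vanish at these states when $N$ is large. The winding number is therefore zero, a contradiction. ∎

## Appendix A

Here we prove the lemmas stated without proof above.

*Proof of Lemma 3.1.* We may assume $\Lambda>0$. Let $x\ge A$ and $\alpha=|W(x)|\ge c$. We have $W(x+y)\le-\alpha/2$ for $0\le y\le\alpha/(2\Lambda)$, and $W(x+y)\le-c$ for all $y\ge0$. Hence
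$$
\frac{1-F(x)}{\rho(x)}=\int_0^\infty\exp\Big(2\int_x^{x+y}W\Big)dy\le\frac1\alpha+\frac{e^{-\alpha^2/(2\Lambda)}}{2c}\le\frac C{1+\alpha}.
$$
The left tail is treated in the same way, and the case $|x|\le A$ is immediate. This proves the first inequality in (3.7).

The function $h=\log\sup\rho-\log\rho$ is nonnegative and satisfies $|h''|\le2\Lambda$. So $4W^2=(h')^2\le4\Lambda h$. Since $R\ge\bar u/C$, this gives the bound on $|W\circ X|$. Integrating (3.6) from the nearer endpoint gives the upper bound on $R$.

Now consider the quantile state. Since $X'\le C/\bar u$, summing over the cells gives $\|x-X\|^2\le C/N$. As $Z$ is Lipschitz, $\|v-B\circ X\|\le CN^{-1/2}$. For the same reason, the vector $\tilde w$ of cell averages of $W\circ X$ satisfies
$$
\|\tilde w-W\circ X\|\le\|W(x)-W\circ X\|\le CN^{-1/2}.
$$
By (3.6), $\tilde w_n=\frac N2\big(R(\frac nN)-R(\frac{n-1}N)\big)$.

We have $R''=2(W'\circ X)/R$, so (3.7) gives
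$$
|R'|\le CR/\bar u,\qquad|(1/R)''|\le C/(R\bar u^2).
$$
Let $1\le n<N$ and $m=\min(n,N-n)$. The gap $\Delta_n$ is the integral of $1/R$ over $|u-n/N|\le1/(2N)$, and $R$ varies by a bounded factor on that interval. By the midpoint rule, $N\Delta_nR(n/N)$ is $1+O(m^{-2})$, and it is also bounded away from zero. Therefore
$$
|r_n-NR(n/N)|\le Cm^{-2}NR(n/N)\le Cm^{-1}\sqrt{\log N}.
$$
It follows that $\|w-\tilde w\|^2\le C\log N/N$, which completes the proof. ∎

*Proof of Lemma 2.2.* (a) For $f\in C_c^\infty(\mathbb R)$, (2.3) gives
$$
\Big|\sum_{n=1}^N\big(f'(x_n)+2w_nf(x_n)\big)\Big|\le\sum_{n<N}\int_{x_n}^{x_{n+1}}|f''|+|f'(x_N)|\le\int_{\mathbb R}|f''|.
$$
Together with (P2) and weak convergence, this shows that $\langle z,f(x)\rangle\to\langle Y,f\circ X\rangle$, also for complex $f$.

Since $V\ge0$, we have $\liminf\int V\,d\mathbb P_N\ge\int V\rho$. So (P3) gives $\limsup\|z\|\le\|Y\|$.

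Weak convergence implies $x\to X$ almost everywhere on $(0,1)$. Hence $f(x)\to f\circ X$ in $L^2$, and $\langle z-Y,f\circ X\rangle\to0$. Approximating $Z$ in $L^2(\rho)$ by test functions, we obtain $\langle z,Y\rangle\to\|Y\|^2$. Thus $\|z-Y\|\to0$.

(b) One implication follows from (a). Conversely, $D\to0$ gives (P1) and (P2) directly. It gives (P3) because $|V'(x)|\le C(1+|x|)$.

(c) Suppose $\psi_k\to\psi$ in $\mathcal H$. Then $d_2(\rho_k,\rho)\to0$ and $\|Y_k\|\to\|Y\|$. Also $Z_k\rho_k=-i\bar\psi_k\psi_k'\to Z\rho$ in $L^1$. The last paragraph of the proof of (a) now applies with $(X_k,Y_k)$ in place of $(x,z)$.

(d) Approximate $\psi$ by $g\in C_c^\infty$. The range of $-ge^{x^2/2}$ has planar measure zero, so there are arbitrarily small $\zeta\in\mathbb C\setminus\{0\}$ for which $g+\zeta e^{-x^2/2}$ has no zero. After normalization, this function satisfies the hypotheses of Lemma 3.1. That lemma, part (c) and a diagonal argument give states with $D(\mathbf s_N,\psi)\to0$. ∎

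*Proof of Lemma 4.1.* For real $f\in C_c^\infty$, let $J_k(t)=N^{-1}\sum_nf(x_n(t))v_n(t)$. By (2.1) and the symmetry of $L$,
$$
\dot J_k=\frac1N\sum_n\Big(f'(x_n)v_n^2+\tfrac12(Lf(x))_nw_n-f(x_n)V'(x_n)\Big).
$$
This is bounded uniformly in $k$ and $t$, by (2.2) and the bound $\|z\|^2\le2H_N/N$.

If $g'=f$, then $J_k$ is the time derivative of $\int g\,d\mathbb P_N(t)$. The latter converges to $\int g|\chi(t)|^2$, whose derivative is the continuous function $\int fj_{\chi(t)}$. Since the $J_k$ are bounded and equicontinuous, $J_k(t)\to\int fj_{\chi(t)}$ uniformly on $[0,T]$.

Taking $t=0$, we see that $\chi$ and $\varphi$ have the same density and current. So $\Gamma(\chi)=\Gamma(\varphi)$, and $H_N/N\to E(\varphi)=E(\chi(t))$. Lemma 2.2(a) now gives $z(t_k)\to Y_{\chi(t)}$ in $L^2$ whenever $t_k\to t$.

By bounded convergence, $x(t_k)=x(0)+\int_0^{t_k}\operatorname{Re}z\,dt'$ also converges in $L^2$. Its limit must be its $L^1$ limit $X_{\chi(t)}$. Lemma 2.2(b) completes the proof. ∎

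*Proof of Lemma 4.2.* Both solutions are continuous and bounded on $[0,T]\times\mathbb R$. Their currents are integrable in $x$, so the continuity equation shows that they agree.

Choose an open rectangle $I\times J\subset(0,T)\times\mathbb R$ on which $\chi\ne0$. The two logarithmic $x$-derivatives agree there, so $\tilde\chi=g(t)\chi$ on $I\times J$. After shrinking $I$, we can choose $f\in C_c^\infty(J)$ with $\int\chi(t)f\ne0$ on $I$. Testing both equations against $f$ shows that $g$ is $C^1$ and that $g'=0$. Thus $\phi=\tilde\chi-g\chi$, with this constant $g$, solves (1.2) and vanishes on $I\times J$.

Let $\theta$ be a mollifier with small support such that $\sup|\theta^{(k)}|\le C^{k+1}(k!)^{3/2}$ for all $k$. Let $U=\theta*\phi$, with convolution in $t$. On a slightly smaller time interval, $U$ vanishes for $x\in J$, and
$$
U_{xx}=2(V-i\partial_t)U,\qquad|\partial_t^kU|\le C^{k+1}(k!)^{3/2}.
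$$
For $y_0\in J$ we therefore have
$$
U(t,x)=2\int_{y_0}^x(x-y)(V(y)-i\partial_t)U(t,y)\,dy.
$$
Iterating $k$ times gives $|U(t,x)|\le C_x^{k+1}(k!)^{3/2}/(2k)!$, which tends to zero. Hence $U=0$ for all $x$. Shrinking the support of $\theta$ gives $\phi=0$ on $I\times\mathbb R$, and unitarity gives $\phi(0)=0$. ∎

*Proof of Lemma 4.3.* For $l=0,1$, write $\Gamma(\varphi_l)=(X_l,Y_l)$ and
$$
R_l(u)=|\varphi_l(X_l(u))|^2=-2\int_0^u\operatorname{Im}Y_l .
$$
The function $X_l$ is continuous, and $X_l'=1/R_l$ except at the single zero of $R_l$ in case (I). Put
$$
Y_\lambda=(1-\lambda)Y_0+\lambda Y_1,\qquad R_\lambda=(1-\lambda)R_0+\lambda R_1,\qquad X_\lambda(u)=c_\lambda+\int_{1/2}^u\frac1{R_\lambda},
$$
where $c_\lambda$ is chosen so that $\int_0^1 X_\lambda=(1-\lambda)\int_0^1 X_0+\lambda\int_0^1 X_1$. The bound $1/R_\lambda\le1/R_0+1/R_1$ shows that $X_\lambda\in L^2$ and that $X_\lambda(u)$ is continuous in $(\lambda,u)$. In case (I), $(X_\lambda,Y_\lambda)=\Gamma(\varphi_0)$.

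Let $x,z,r$ belong to the interpolated state, and let $x^0,x^1$ belong to the two given states. Since $z$ is linear in our coordinates, $z\to Y_\lambda$ in $L^2$. Since $r_n/N=-2\int_0^{n/N}\operatorname{Im}z$, it follows that $\max_n|r_n/N-R_\lambda(n/N)|\to0$. Convergence of Riemann sums then gives
$$
x(u')-x(u)\to X_\lambda(u')-X_\lambda(u) \tag{A.1}
$$
whenever $R_\lambda>0$ on $[u,u']$.

Each interpolated gap is at most the sum of the two original gaps. So, for $u<u'$,
$$
0\le x(u')-x(u)\le\sum_{l=0,1}\big(x^l(u')-x^l(u)\big). \tag{A.2}
$$
The monotone functions $x^l$ converge to the continuous functions $X_l$ in $L^2$, and hence also pointwise. By (A.2), a short interval around a zero of $R_\lambda$ makes an arbitrarily small contribution in the limit. Thus (A.1) holds for all $u,u'\in(0,1)$.

Inequality (A.2) also makes the functions $|x-x(1/2)|^2$ uniformly integrable. Since the means of $x$ converge to that of $X_\lambda$, we conclude that $x\to X_\lambda$ in $L^2$. By Lemma 2.2(b), this settles case (I).

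In case (II), it remains to lift $(X_\lambda,Y_\lambda)$ to a wave function; compare [1]. The map $X_\lambda$ is a $C^1$ diffeomorphism of $(0,1)$ onto an open interval. Let $F_\lambda$ be its inverse. Define
$$
\varphi_\lambda(x)=\sqrt{R_\lambda(F_\lambda(x))}\,\exp\Big(i\int_{c_\lambda}^x\operatorname{Re}Y_\lambda(F_\lambda(y))\,dy\Big)
$$
on that interval, and $\varphi_\lambda=0$ elsewhere. For $\lambda=0,1$ this recovers the given functions up to constant factors.

On the interval we have $|\varphi_\lambda|^2=F_\lambda'$ and $-i\varphi_\lambda'/\varphi_\lambda=Y_\lambda\circ F_\lambda$. At a finite endpoint, $\varphi_\lambda$ tends to zero because $R_\lambda(0+)=R_\lambda(1-)=0$. Hence $\varphi_\lambda\in\mathcal H$, it is nodeless, and $\Gamma(\varphi_\lambda)=(X_\lambda,Y_\lambda)$.

Finally, suppose that $a$ and $b$ lie in the range of every $X_\lambda$. Then $F_\lambda(a)$ and $F_\lambda(b)$ are continuous in $\lambda$, and so is
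$$
\beta(\lambda)=\int_{F_\lambda(a)}^{F_\lambda(b)}\frac{\operatorname{Re}Y_\lambda}{R_\lambda}\,du. \qquad ∎
$$
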